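\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\negl}{\mathrm{negl}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
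\newcommand{\nn}[1]{{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}}

\begin{document}
\title{Asymptotic Normality of the Size of Simultaneous Core Partitions\\ with Five or More Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The size of a random $(s,t)$-core partition has a non-normal limit law (Even-Zohar, 2022). The size of a random $n$-core with bounded perimeter, which is a simultaneous core with $n$ moduli, is asymptotically normal (Li, Sha and Xiong, 2024). We determine the number of moduli at which normality begins. Fix $m$, let $s\to\infty$, and let $T\ge s(\log s)^{C_m}$. For almost all $t_1,\dots,t_{m-1}\le T$, the size of a uniform random $(s,t_1,\dots,t_{m-1})$-core is asymptotically normal if and only if $m\ge5$. For $m=3,4$ the limit points are lattice sums which generalize Watson's $U^2$ distribution. We also find the order of the variance, which has a logarithmic correction at $m=5$. The proof views a core as a discrete height function on an $(m-1)$-dimensional torus. It combines discrete log-concavity, Gaussian smoothing, the Helffer--Sj\"ostrand representation and Stein's method.
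\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The \emph{size} of a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ is $|\lambda|=\sum_i\lambda_i$. We call $\lambda$ a \emph{$t$-core} if none of its hook lengths is divisible by $t$. It is a \emph{$(t_0,\dots,t_d)$-core} if it is a $t_i$-core for every $i$, and the $t_i$ are then called the \emph{moduli}. If the moduli have no common factor, there are finitely many such partitions, and one can ask how the size of a uniform random one is distributed.

For two moduli the answer is known. Anderson \cite{A02} counted $(s,t)$-cores, and Johnson \cite{J18} proved Armstrong's formula \cite{AHJ14} for their average size. Even-Zohar \cite{E22} proved that the rescaled size converges to Watson's $U^2$ distribution, which is not normal.

Other families have normal limits. Zaleski \cite{Z19} conjectured this for $(n,dn-1)$-cores with distinct parts, and Koml\'os, Sergel and Tusn\'ady \cite{KST20} proved it for $(n,n+1)$-cores with distinct parts. Li, Sha and Xiong \cite{LSX24} proved it for several families with bounded perimeter. One of these, the $n$-cores with perimeter at most $dn$, is the family of $(n,dn+1,\dots,dn+n-1)$-cores.

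Thus two moduli give a non-normal law, and an unbounded number of moduli can give a normal one. Published work on the cases in between mostly concerns enumeration for special tuples, such as arithmetic progressions \cite{AL15,BNY19,W16}. In this paper we show that, for typical tuples in a wide range, the transition takes place at five moduli.

The reason is that a core with $d+1$ moduli is a height function on a $d$-dimensional torus, similar to the stepped surfaces of \cite{L19}, and its size is a squared $\ell^2$ norm. Such a surface should resemble a Gaussian free field, whose squared norm is dominated by a few Fourier modes exactly when $d\le3$. Free field limits are known for real-valued surfaces with uniformly convex interactions \cite{NS97,GOS01}, and a recent preprint \cite{O26} treats real Lipschitz surfaces in the plane. See \cite{D23,MP15} for fluctuation bounds in degenerate cases. These results do not apply here, since our heights are discrete and subject to hard constraints. Moreover, for $d\ge4$ the scaling limit of the field does not determine the law of its squared norm.

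\subsection{Notations}

\begin{itemize}
\item The dimension $d\ge2$ and a constant $\kappa\ge1$ are fixed. Constants $c,C$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on $d$, $\kappa$, the order $p$ of an $L^p$ norm, and any test function under discussion. Further dependence is shown by subscripts.
\item A quantity is \emph{negligible}, written $\negl$, if it is $O(n^{-a})$ for every $a$. We write $\mathrm{polylog}$ for a power of $\log n$ whose exponent depends only on $d$.
\item We put $\widehat X=(X-\E X)/\sd(X)$. For a lattice $\mathcal L\subset\R^d$ with $d\le3$, and independent exponential variables $E_\xi$ of mean one, let
\[
W_{\mathcal L}=\sum_{\xi\in(\mathcal L\setminus\{0\})/\pm}\frac{E_\xi-1}{|\xi|^2}.
\]
The series converges in $L^2$. Its third cumulant is positive, so it is not normal. For $d=1$ it is a multiple of the centered $U^2$ variable.
\item $V=\Z^d/\Lambda$ is a torus with $n$ \emph{sites}, and $L=n^{1/d}$. An \emph{edge} is a pair $e=(x,x+e_i)$, directed from its \emph{tail} $x$ to its \emph{head}. We write $B(x,R)$ for the $\ell^\infty$ ball, $A_R$ for the operator that averages over such balls, $\nabla$ for the forward difference gradient, and $\Delta=\nabla^*\nabla$.
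\item Given $\alpha\in\R^d$ and $h\in\R^V$, the \emph{slack} of $e=(x,x+e_i)$ is $g_e=\alpha_i+h_x-h_{x+e_i}$. We put $q(h)=\sum_x(h_x-\bar h)^2$, where $\bar h$ is the mean of $h$.
\item Functions of $h$ are assumed invariant under adding constants to $h$. We write $\partial_y=\partial/\partial h_y$ and $D=(\partial_y)_{y\in V}$. A \emph{field} is a family $v=(v_x)_{x\in V}$ of such functions, and
$\nn{v}_p=(n^{-1}\sum_x\E|v_x|^p)^{1/p}$.
\item The translate of a function $\varphi$ by $x$ is $\varphi_x$. We call $\varphi$ \emph{local} if it depends only on the heights in a ball around $0$. Radii and Lipschitz constants of local functions are bounded independently of $n$.
\end{itemize}

\subsection{Main results}

Let $m=d+1$. We call a tuple $(s,t_1,\dots,t_d)$ \emph{$\kappa$-regular at scale $T$} if it has no common factor, $T/\kappa\le t_i\le T$ for all $i$, and every nonzero $v\in\Z^d$ with $\sum_iv_it_i\equiv0\pmod s$ has $|v|\ge s^{1/d}/\kappa$.

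\begin{thm}\label{thm:cores}
For each $m\ge3$ there is a constant $C_m$ with the following property. Take a sequence of $\kappa$-regular tuples with $s\to\infty$ and $T\ge s(\log s)^{C_m}$. Let $S$ be the size of a uniform random $(s,t_1,\dots,t_{m-1})$-core.
\begin{enumerate}
\item If $m\ge5$, then $\widehat S$ converges in law to $\mathcal N(0,1)$.
\item If $m\in\{3,4\}$, every subsequence has a further subsequence along which $\widehat S$ converges in law to $\widehat{W_{\mathcal L}}$ for some lattice $\mathcal L\subset\R^{m-1}$.
\end{enumerate}
In both cases all moments converge, and
\[
\frac{\Var S}{T^4}\asymp
\begin{cases}1,&m=3,\\ s^{-2/3},&m=4,\\ s^{-1}\log s,&m=5,\\ s^{-1},&m\ge6.\end{cases}
\]
\end{thm}

\begin{coro}\label{cor:typical}
Let $s\to\infty$ and $T\ge s(\log s)^{C_m}$. Choose $t_1,\dots,t_{m-1}$ uniformly from $\{1,\dots,T\}$, subject to $\gcd(s,t_1,\dots,t_{m-1})=1$. Let $d_K$ be the Kolmogorov distance between $\mathcal N(0,1)$ and the law of $\widehat S$ for these moduli. If $m\ge5$, then $d_K\to0$ in probability. If $m\in\{3,4\}$, then for each $\eps>0$ there is $c>0$ such that $\P(d_K\ge c)\ge1-\eps$ for large $s$.
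\end{coro}

Together with \cite{E22}, this gives the threshold stated in the abstract. We deduce both results from a theorem on height functions.

\begin{thm}\label{thm:general}
For each $d\ge2$ there is a constant $C'_d$ with the following property. Let $n\to\infty$. Suppose that $\Lambda$ has no nonzero vector shorter than $L/\kappa$, that $\alpha\in[1/\kappa,1]^d$, that $0<\delta\le(\log n)^{-C_d'}$, and that $v\cdot\alpha\in\delta\Z$ for all $v\in\Lambda$. Let $w$ be uniform among the functions $V\to\R$, modulo constants, whose slacks all lie in $\delta\Z_{\ge0}$. Then
\[
\Var q(w)\asymp s_n^2,\qquad\text{where}\qquad
s_n^2=\begin{cases}L^4,&d\le3,\\ n\log n,&d=4,\\ n,&d\ge5.\end{cases}
\]
Moreover, $\widehat{q(w)}$ satisfies conclusion 1 of Theorem \ref{thm:cores} if $d\ge4$ and conclusion 2 if $d\le3$, with convergence of all moments.
\end{thm}

\begin{rmk}
Moduli of the same order as $s$ are not covered, and we obtain no rate of convergence. The lattice $\mathcal L$ involves a homogenized matrix which we do not compute. On the other hand, the result is not a consequence of approximating lattice points by volume. That approximation is accurate in total variation only for $T\gg s^2$, whereas here a $1/\mathrm{polylog}$ fraction of the constraints may hold with equality.
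\end{rmk}

\subsection{Outline}

Section 2 sketches the proof, translates cores into height functions, and collects our tools. Section 3 proves a weighted Poincar\'e inequality, then a decomposition of local functions, and finally the main results.

\section{Preliminaries}

Except in Sections \ref{sec:abacus} and \ref{sec:last}, we work under the assumptions of Theorem \ref{thm:general}, with $n$ large.

\subsection{Proof outline of Theorem \ref{thm:general}}

\textbf{Step 1.} A discrete Pr\'ekopa--Leindler inequality shows that very small and very large slacks occur only in small clusters.

\textbf{Step 2.} We add to $w$ a small Gaussian noise, which is nevertheless much larger than the mesh $\delta$. The resulting law is log-concave, up to negligible errors, on a convex set of overwhelming probability. The reason is that the off-diagonal entries of the Hessian of its potential are nonpositive by the FKG inequality, while its row sums almost vanish by Poisson summation.

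\textbf{Step 3.} The Helffer--Sj\"ostrand representation \cite{HS94} and a Hardy inequality give a weighted form of the Brascamp--Lieb inequality \cite{BL76}.

\textbf{Step 4.} We write any local function as the sum of a linear function of the gradient, a conditionally centered function, and a small remainder. This is a static version of the decomposition in Varadhan's non-gradient method \cite{V93}.

\textbf{Step 5.} We apply Stein's method. For $d\ge5$ we decompose a local approximation of $q$ and treat the conditionally centered part as in Comets and Jan\v zura \cite{CJ98}. For $d\le4$ we decompose a function that arises from integration by parts.

\subsection{Core partitions and height functions}\label{sec:abacus}

\begin{lem}\label{lem:abacus}
Suppose $\gcd(s,t_1,\dots,t_d)=1$. Let $\Lambda=\{v\in\Z^d:\sum_i v_it_i\equiv0\pmod s\}$, $\alpha_i=t_i/T$ and $\delta=s/T$. Then $n=s$, and the size of a uniform random $(s,t_1,\dots,t_d)$-core has the same law as
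\[
\frac{T^2}{2s}\,q(w)-\frac{s^2-1}{24}.
\]
\end{lem}

\begin{proof}
We use the abacus as in \cite{J18}. A partition $\lambda$ is a $t$-core if and only if the set $\Z\setminus\{\lambda_i-i:i\ge1\}$ is closed under adding $t$. Every set of integers that is bounded below and contains all large integers is a translate of exactly one set of this form.

Identify $V$ with $\Z/s\Z$ by $e_i\mapsto t_i$. A set closed under adding $s$ is described by its least element $m_x$ in each residue class $x$. It is closed under adding $t_i$ if and only if $m_x+t_i-m_{x+t_i}\in s\Z_{\ge0}$ for all $x$. So $w=m/T$ ranges over the functions in Theorem \ref{thm:general}, and each core arises from exactly $s$ of them. Finally, the standard quadratic formula for the size of an $s$-core \cite{J18} reads $|\lambda|=q(m)/(2s)-(s^2-1)/24$.
\end{proof}

\subsection{Discrete log-concavity}

Up to constants, the functions with all slacks in $\delta\Z$ form one coset of $\delta\Z^V$. We represent $w$ in this coset, modulo $\delta\Z\one$, and we write $\lfloor\cdot\rfloor$ for rounding down to it. By translation invariance, $\E g_e=\alpha_i$. Given the other heights, $w_x$ is uniform on a progression of step $\delta$ and length
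\[
\ell_x=(\text{least slack of an edge into }x)+(\text{least slack of an edge out of }x).
\]

\begin{prop}[\cite{KL19,HKS21}]
Suppose $f_1,\dots,f_4:\Z^N\to[0,\infty)$ satisfy $f_1(x)f_2(y)\le f_3(\lfloor\frac{x+y}2\rfloor)f_4(\lceil\frac{x+y}2\rceil)$ for all $x,y$. Then $\sum f_1\sum f_2\le\sum f_3\sum f_4$.
\end{prop}

Let $I_e,I_e'\subset\delta\Z_{\ge0}$ be intervals, and let $I''_e$ be their average, with endpoints rounded outwards. Pinning one height and applying the proposition to indicator functions gives
\begin{equation}\label{eq:mid}
\P(g_e\in I_e\ \forall e)\,\P(g_e\in I'_e\ \forall e)\le\P(g_e\in I''_e\ \forall e)^2.
\end{equation}
In particular, each $g_e$ has a log-concave mass function. Since its mean is of order one,
\begin{equation}\label{eq:single}
\P(g_e\le t)\lesssim t+\delta,\qquad\P(g_e\ge t)\lesssim e^{-ct}.
\end{equation}

Let $C_1$ and then $M$ be large constants, and put $r=\lceil C_1M\rceil$ and $\eps_0=e^{-M}$. A site $x$ is \emph{good} for a real configuration if, inside $B(x,2r)$, all slacks lie in $[\eps_0,M]$ and every directed path with $r$ edges has total slack at least $2M$. Otherwise it is \emph{bad}.

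\begin{lem}\label{lem:surgery}
Let $x$ be good, $e=(x,x+e_i)$ and $0\le t\le g_e$. One can change the heights in $B(x,r+1)$ so that $e$ has slack $t$ and all other edges touching this ball have slack at least $\eps_0/2$.
\end{lem}

\begin{proof}
Let $\rho(z)$ be the least total slack of a directed path from $z$ to $x+e_i$ that avoids $e$ and has at most $r$ edges. Then $\rho(x)=\infty$. Add $(g_e-t-\rho(z)/2)_+$ to the height at each $z$. Paths with $r$ edges do not contribute, so $\rho(z)\le g_{(z,z')}+\rho(z')$ for every edge $(z,z')\ne e$ whose head is raised. Hence every slack other than $g_e$ keeps at least half of its value.
\end{proof}

\begin{lem}\label{lem:slacks}
\begin{enumerate}
\item[(a)] If the edge set $A$ is a forest, then $\P(g_e=a_e\ \forall e\in A)\le(C\delta)^{|A|}$ for all $(a_e)$. Consequently $\P(\sum_{e\in A}g_e\le t|A|)\le(C(t+\delta))^{|A|}$.
\item[(b)] If $|A|\le\log^3n$ and $t\ge1$, then $\P(g_e\ge t\ \forall e\in A)\le e^{-ct|A|}$.
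\end{enumerate}
\end{lem}

\begin{proof}
(a) We compare entropy with maximal mass, as is done for densities in \cite{BM11}. Let $p$ be the mass function of $(g_e)_{e\in A}$, let $\mathsf H$ be its entropy, and let $a^*$ maximize $p$. By \eqref{eq:mid}, $\sqrt{p(a)p(a^*)}$ is at most the total mass of the roundings of $(a+a^*)/2$. Each point is such a rounding for at most $3^{|A|}$ values of $a$. Summing over $a$ and using Jensen's inequality gives $p(a^*)^{1/2}e^{\mathsf H/2}\le3^{|A|}$.

Now root each tree of $A$, and let $V'$ be the set of non-root vertices. Given the heights off $V'$, the slacks on $A$ and the heights on $V'$ determine each other. Conditioning reduces entropy, so by \eqref{eq:single},
\[
\mathsf H\ge\sum_{x\in V'}\E\log(1+\ell_x/\delta)\ge|A|\bigl(\log(1/\delta)-C\bigr).
\]

(b) A bad site $x$ has a \emph{witness} in $B(x,2r)$: an edge with slack above $M$, an edge with slack below $\eps_0$, or a directed path with $r$ edges and total slack below $2M$. By (a) and \eqref{eq:single}, for large $C_1$ we have $\P(x\text{ bad})\lesssim M^de^{-cM}$. For this proof only, take the least $M$ that makes this probability at most $1/2$.

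Condition on heights outside $B=B(x,r+1)$ that are compatible with $x$ being good. There are $O(\delta^{-|B|})$ completions. By Lemma \ref{lem:surgery}, at least $c\delta^{1-|B|}$ of them have $g_e=0$. Hence $\P(g_e=0)\ge c\delta$. Put $p_j=\P(g_e\ge j\delta\ \forall e\in A)$. By (a) and Bonferroni's inequality,
\[
p_1\le1-c\delta|A|+C\delta^2|A|^2\le e^{-c\delta|A|/2}.
\]
By \eqref{eq:mid} the sequence $p_j$ is log-concave. Since $p_0=1$, we get $p_j\le p_1^j$.
\end{proof}

\subsection{Gaussian smoothing}

Put
\[
\sigma=\max\{\sqrt\delta,1/n\},\qquad\sigma'=\sigma^{7/6},\qquad\gamma=\sigma\log^5n.
\]
Let $\omega$ be uniform on the cube $w+[0,\delta)^V$. Let $h=\omega+\sigma Z$, where $Z$ is an independent standard Gaussian vector. From now on, slacks and good sites refer to $h$ unless we say otherwise. Outside an event of probability $O(e^{-c\log^2n})$ we have $\|h-w\|_\infty\le\sigma\log n$. So, up to this additive error, Lemma \ref{lem:slacks}(b) and the second bound in (a) hold for $h$ when $t\ge\gamma$.

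A \emph{chain} is a sequence of sites with consecutive $\ell^\infty$ distances equal to one. Let $\varrho_x$ be the least integer $k\in[1,\log^2n]$ with the following two properties: no chain of bad sites joins $x$ to the boundary of $B(x,k)$, and all edges touching $B(x,k)$ have slack at most $k$. If there is no such $k$, put $\varrho_x=n$. Our weight is
\[
\Gamma_x=\varrho_x^{10d}.
\]

\begin{lem}\label{lem:radius}
For a suitable constant $M$, we have $\P(\varrho_x>k)\lesssim e^{-ck}$ for $k\le\log^2n$. In particular, all moments of $\Gamma_x$ are bounded. There is also a constant $C_*$ such that, for all $a$ and $R$,
\[
\limsup_{n\to\infty}\P\bigl((A_R\Gamma^d)(x)>C_*\bigr)\lesssim_aR^{-a}.
\]
\end{lem}

\begin{proof}
Consider $i\le\log^3n$ bad sites at mutual distance more than $5r$. At least a third of them have witnesses of the same type, and these witnesses are disjoint. By Lemma \ref{lem:slacks}, this has probability at most $e^{-cMi}$ for large $M$.

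From a chain of bad sites that reaches distance $k$, one can extract $i=\lfloor k/(5r+1)\rfloor$ such sites with consecutive distances $5r+1$. There are at most $(Cr^d)^i$ choices, and $e^{-cMi}$ dominates this count for large $M$. Together with \eqref{eq:single}, this proves the first claim.

The same argument, with Lemma \ref{lem:slacks}(b) for the large slacks, applies to a bounded number $j$ of sites at mutual distance more than $Ck$. It shows that all of them have $\varrho>k$ with probability at most $(Ce^{-ck})^j+o(1)$. A joint bound of this form implies the usual binomial tail estimate. Split $B(x,R)$ into $O(k^d)$ grids of spacing $Ck$, and apply that estimate on each grid. With probability $1-O_a(R^{-a})-o(1)$, the fraction of sites with $\varrho>k$ is then $O(e^{-ck}+R^{-1/4})$ for every $k\le\log^2R$, and no site has $\varrho>\log^2R$. Summing over $k$ proves the last claim.
\end{proof}

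We fix $M$, large enough for the next statement as well. Let $k_0=\lceil\log^2n\rceil$. Let $\G$ be the set of $h$ for which all slacks are at least $-4\sigma\log n$ and every tree with $k_0$ edges has total slack at least $\eps_0k_0$. This set is convex, and it has diameter $n^{O(1)}$ modulo constants. By Lemma \ref{lem:slacks}(a), $h$ lies in $\G$, at distance at least $n^{-2}$ from its boundary, with probability $1-O(e^{-c\log^2n})$.

Let $e^{-U}$ be the density of $h$. Let $\pi_h$ be the conditional law of $\omega$ given $h$. It is the Gaussian $\mathcal N(h,\sigma^2I)$ conditioned on all slacks of $\lfloor\omega\rfloor$ being nonnegative. We have
\begin{equation}\label{eq:hess}
DU=\sigma^{-2}(h-\E_{\pi_h}\omega),\qquad\Hess U=\sigma^{-2}I-\sigma^{-4}\Cov_{\pi_h}(\omega).
\end{equation}
The density of $\pi_h$ is log-supermodular. By the FKG inequality \cite{KR80},
\[
c_{xy}:=\sigma^{-4}\Cov_{\pi_h}(\omega_x,\omega_y)\ge0.
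\]
Also $c_{xy}\le n^{O(1)}$ for all $h$, since $\omega$ is confined to a set of diameter $n^{O(1)}$ modulo constants.

A \emph{tight cluster} is a component of the graph of edges with $g_e(h)<\gamma$. Isolated sites count as components. For $h\in\G$, tight clusters have at most $k_0$ sites. Let $\pi'_h$ be defined like $\pi_h$, but imposing only the constraints on edges with $g_e(h)<\gamma$. It is a product measure over tight clusters.

\begin{lem}\label{lem:posterior}
For $h\in\G$, the following statements hold up to errors $O(e^{-c\log^2n})$.
\begin{enumerate}
\item[(a)] Under $\pi'_h$ we have $\|\omega-h\|_\infty\le\gamma/4$. Functions of size at most $n^{O(1)}(1+|\omega-h|^2)$ have the same mean under $\pi_h$ and $\pi_h'$.
\item[(b)] For a tight cluster $C$ and $x\in C$, we have $\sum_{y\in C}\partial_yU=0$, $\sum_{y\in C}\partial_x\partial_yU=0$, and $c_{xy}=0$ for $y\notin C$.
\item[(c)] For each $x$, with $\pi_h$-probability at least $1/2$, all slacks of $w$ in $B(x,2k_0)$ are at least $10\sigma'$.
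\end{enumerate}
\end{lem}

\begin{proof}
A tight cluster $C$ embeds in $\Z^d$. Let $\mathrm{lev}(y)$ be the sum of the coordinates of $y$ relative to a site of $C$. Subtracting $t\cdot\mathrm{lev}$ from the heights increases all slacks inside $C$ by $t$.

(a) Take $t=8\sigma\log n$. A cube of side $\sigma$ around $h-t\cdot\mathrm{lev}$ satisfies the constraints inside $C$, and it has Gaussian measure at least $e^{-O(\log^8n)}$. Hence
\[
\pi'_h(|\omega_x-h_x|>a)\le\exp\bigl(O(\log^8n)-a^2/2\sigma^2\bigr).
\]
The omitted constraints hold whenever $\|\omega-h\|_\infty\le\gamma/4$, so (a) follows.

(b) Under $\pi_h'$, condition on $\omega|_C$ modulo $\delta\Z\one_C$. The average of $\omega$ over $C$ is then a discrete Gaussian on a coset of $\delta\Z$, with center $|C|^{-1}\sum_{y\in C}h_y$ and variance parameter $\sigma^2/|C|$. By Poisson summation, its mean and variance equal these parameters up to $O(e^{-c\sigma^2/(k_0\delta^2)})$. Thus $\sum_{y\in C}\E(\omega_y-h_y)=0$ and $\sum_{y\in C}\Cov(\omega_x,\omega_y)=\sigma^2$, up to the permitted error. Now use \eqref{eq:hess} and (a).

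(c) Take $t\in\delta\Z$ with $10\sigma'\le t\le11\sigma'$. The map $\omega\mapsto\omega-t\cdot\mathrm{lev}$ sends allowed configurations on $C$ to allowed ones whose constrained slacks are at least $t$. Where $\|\omega-h\|_\infty\le\gamma$, it changes the Gaussian density by a factor $1+O(\sigma^{1/6}\mathrm{polylog})$. Take a union bound over the clusters that meet $B(x,2k_0)$. By (a), the remaining edges have slack at least $\gamma/4$.
\end{proof}

\subsection{The Helffer--Sj\"ostrand representation}

The following form of the representation comes from solving the Neumann problem for $f$ and applying the weighted Reilly formula. See \cite[Chapter 3]{G85} and \cite{KM17}, and \cite{B99} for the Poincar\'e inequality that bounds $\E|u|^2$.

\begin{prop}\label{prop:HS}
Consider a probability density proportional to $e^{-U'}$ on a convex domain of diameter $a$, where $U'$ is smooth and convex on its closure. For every $f\in L^2$ there is a vector field $u\in H^1$ such that $\Cov(f,F)=\E\ip{DF}{u}$ for all $F\in H^1$, and
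\[
\E|u|^2\le Ca^2\Var f,\qquad\E\|Du\|_{HS}^2+\E\ip{u}{(\Hess U')u}\le\Var f .
\]
\end{prop}

A function is \emph{tame} if it and its gradient have $L^p$ norms $n^{O_p(1)}$ for all $p$. A field is \emph{admissible} if it is in $H^1$ and is bounded by $N_*=\exp(\log^{3/2}n)$. Note that $e^{-c\log^2n}$ times any fixed power of $N_*$ is negligible. Define
\[
\dv v=\sum_x\partial_xv_x,\qquad Q(v)=\E\sum_x|Dv_x|^2+\frac12\E\sum_{x,y}c_{xy}(v_x-v_y)^2 .
\]
Let $\mathcal U$ be the set of admissible fields with $Q(u)\le n$.

\begin{lem}\label{lem:rep}
Let $F$ be tame.
\begin{enumerate}
\item[(a)] If $v$ is admissible, then $|\E\ip{DF}v|\le\|F\|_2\,Q(v)^{1/2}+\negl$.
\item[(b)] $\sd(F)\lesssim n^{-1/2}\sup_{u\in\mathcal U}\E\ip{DF}u+\negl$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:posterior}(b), on $\G$ we have
\begin{equation}\label{eq:laplacian}
\ip v{(\Hess U)v}=\frac12\sum_{x,y}c_{xy}(v_x-v_y)^2+O(e^{-c\log^2n})|v|^2 .
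\end{equation}

(a) Put $J=\dv v-\ip v{DU}$. Integration by parts gives $\E\ip{DF}v=-\E[FJ]$ and
\[
\E J^2=\E\sum_{x,y}\partial_xv_y\,\partial_yv_x+\E\ip v{(\Hess U)v}.
\]
The right side is at most $Q(v)+\negl$, by \eqref{eq:laplacian} on $\G$ and by $\Hess U\le\sigma^{-2}I$ elsewhere.

(b) Let $U'(h)$ be the average of $U(h+\theta\one)$ over $\theta\in[0,\delta)$, plus $e^{-c'\log^2n}q(h)$ with $c'$ small. By \eqref{eq:laplacian}, $U'$ is convex on $\G$ modulo constants. By Lemma \ref{lem:posterior}(b), $U'-U=O(e^{-c\log^2n})$ there.

Apply Proposition \ref{prop:HS} with $f=\sqrt n\,\widehat F$. Truncate each $u_x$ at $\pm N_*$, which does not increase $Q$. Then multiply $u$ by an $n^2$-Lipschitz cutoff that vanishes off $\G$ and equals one at distance $n^{-2}$ inside $\G$. The resulting field is admissible and has $Q(u)\lesssim n$. Since $\E|u|^2\le n^{O(1)}$ before truncation and $F$ is tame, $\E\ip{DF}u=\sqrt n\sd(F)+\negl$.
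\end{proof}

\subsection{Averaging over clusters}

As in Mermin--Wagner arguments for hard constraints \cite{MP15}, we need fields that are constant across nearly tight edges. Let $\C(x)$ be the component of $x$ in the graph of edges with slack below $\eps_0$. The endpoints of such edges are bad, so $\C(x)\subset B(x,\varrho_x)$ and $|\C(x)|^{10}\lesssim\Gamma_x$.

Fix a smooth function $p:\R\to[0,1]$ equal to $1$ on $(-\infty,\eps_0/2]$ and to $0$ on $[\eps_0,\infty)$. Given $h$, open each edge independently with probability $p(g_e)$. Let $\Pi$ be the matrix that averages over open components, and let $K=K(h)$ be its mean.

The matrix $K$ is symmetric and doubly stochastic, and $K(x,y)=0$ unless $y\in\C(x)$. Its rows agree on each tight cluster. Differentiating in the slacks gives $\sum_y|DK(x,y)|\lesssim|\C(x)|$. Hence, for every $z\in\R^V$,
\begin{equation}\label{eq:DK}
\Bigl|\sum_yz_yDK(x,y)\Bigr|^2\lesssim|\C(x)|^3\sum_{y\in\C(x)}|\nabla z(y)|^2 .
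\end{equation}

The gradient of a function $\varphi$ has zero sum. So it can be written as $D\varphi=\nabla^*\theta$, where $\theta$ is a function on edges called a \emph{flux}. Put
\[
N(\varphi)=\inf_\theta\sum_e\|\theta_e\|_{10}.
\]
We call $b$ \emph{quasi-local} if, for each $\eps>0$, there is a local function $b'$ with bounded derivatives of orders $0,1,2$ such that $N(b-b')\le\eps$ for all large $n$.

\begin{lem}\label{lem:stress}
There is an $\R^d$-valued quasi-local function $\tau$, with bounded moments, such that
\[
\dv(K\phi)=\ip{\nabla\phi}\tau:=\sum_x\nabla\phi(x)\cdot\tau_x
\]
for every deterministic $\phi\in\R^V$. Moreover, $K(DU)$ is $O(e^{-c\log^2n})$ in every $L^p$. Thus, for tame $G$ and $|\phi|\le n^{O(1)}$,
\begin{equation}\label{eq:IBP}
\E\ip{DG}{K\phi}=-\E[G\ip{\nabla\phi}\tau]+\negl .
\end{equation}
\end{lem}

\begin{proof}
We have $\dv(K\phi)=-\sum_e\partial_{g_e}\nabla_e(K\phi)$. Since $\nabla_e\Pi\phi=0$ when $e$ is open, this equals
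\[
\sum_ep'(g_e)\,\E^{\mathrm{perc}}[\nabla_e\Pi\phi\mid e\text{ closed}].
\]
Here $\nabla_e\Pi\phi$ is the difference between the averages of $\phi$ over the open components at the two ends of $e$. It equals $\ip{\nabla\phi}{j_e}$, where $j_e$ is the electrical flow between the uniform measures on these components, in their union with $e$. We have $|j_e|\le1$. Let $\tau$ be the value at the origin of $\sum_ep'(g_e)\E^{\mathrm{perc}}[j_e\mid e\text{ closed}]$.

Both $\tau$ and its gradient are bounded by a power of $|\C(0)|$, and the gradient is supported on $\C(0)$. Keeping only the terms whose components have at most $l$ sites gives a smooth local function. It agrees with $\tau$, together with its gradient, when $|\C(0)|\le l$. So $\tau$ is quasi-local by Lemma \ref{lem:radius}. The bound on $K(DU)$ follows from Lemma \ref{lem:posterior}(b), and \eqref{eq:IBP} follows by integration by parts.
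\end{proof}

\section{Proofs of Main Theorems}

\subsection{Some technical estimates}

\begin{lem}[Hardy inequality]\label{lem:hardy}
For admissible $u$,
\[
\E\sum_x\frac{|\nabla u(x)|^2}{\Gamma_x}\lesssim Q(u)+\negl .
\]
In particular, $\nn{\nabla u}_p\lesssim_p1$ for $u\in\mathcal U$ and $p<2$.
\end{lem}

\begin{proof}
Let $z(x)$ be the tail of the edge into $x$ with least $w$-slack, with ties broken by a fixed rule. Call $x$ \emph{roomy} if $\ell_x\ge10\sigma'$ and all other edges out of $z(x)$ have $w$-slack at least $10\sigma'$. Neither $z(x)$, nor $\ell_x$, nor this property depends on $w_x$.

\textbf{Step 1.} We prove that
\begin{equation}\label{eq:blocker}
\E\sum_x\one_{x\text{ roomy}}\frac{(u_x-u_{z(x)})^2}{(1+\ell_x)^2}\lesssim Q(u).
\end{equation}
Fix $z=x-e_i$ and put $f=u_x-u_z$. Let $\mathcal E$ be the event that $x$ is roomy, $z(x)=z$, $|Z_x|\le1$, $|Z_z|\le1$, and $\omega_x$ is within $\sigma$ of the top of its allowed interval. Apply the Gaussian Poincar\'e inequality in $(Z_x,Z_z)$, and then the Poincar\'e inequality on the allowed interval of $\omega_x$. This gives
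\[
\E\Bigl[\one_{x\text{ roomy},\,z(x)=z}\frac{f^2}{(1+\ell_x)^2}\Bigr]\lesssim\E|Df|^2+\sigma^{-1}\E[f^2\one_{\mathcal E}].
\]
So it suffices to show that $c_{xz}\gtrsim\sigma^{-1}\P(\mathcal E\mid h)$.

Condition on $h$ and on $\omega$ off $\{x,z\}$. The conditional means of $\omega_x$ and $\omega_z$ increase with the other coordinates. By FKG, $\sigma^4c_{xz}$ is therefore at least the $\pi_h$-mean of the conditional covariance. That covariance is $\frac12\E(a-a')(b-b')$, where $(a,b)$ and $(a',b')$ are independent copies of $(\omega_x,\omega_z)$. The pairs for which exchanging $a$ and $a'$ respects the constraints cancel, and all other pairs contribute positively.

Suppose the conditioning is compatible with a configuration $w$ in $\mathcal E$, and put $t=w_z+\alpha_i$. Consider the squares
\[
[t-3\sigma',t-2\sigma']\times[w_z-\sigma',w_z],\qquad[t-8\sigma',t-7\sigma']\times[w_z-6\sigma',w_z-5\sigma'].
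\]
Both are allowed, since $x$ is roomy. Each has conditional probability at least $c(\sigma'/\sigma)^2$. If $(a,b)$ lies in the first and $(a',b')$ in the second, the exchange is forbidden and $(a-a')(b-b')\ge16\sigma'^2$. So the conditional covariance is at least $c\sigma'^6\sigma^{-4}=c\sigma^3$, as required.

\textbf{Step 2.} We prove that
\begin{equation}\label{eq:goodedge}
\E\sum_x\one_{x\text{ good}}|\nabla u(x)|^2\lesssim Q(u)+\negl .
\end{equation}
Let $e=(x,x+e_i)$, $f=\nabla_eu$ and $B=B(x,r+1)$. Condition on $Z$ and on $\omega$ off $B$. We may assume that $\|Z\|_\infty\le\log n$ and that the conditioning is compatible with $x$ being good. Then $h|_B$ is uniform on a set that contains the convex set
\[
\mathcal O=\{g_e\ge\eps_0/100,\ \text{all other edges touching $B$ have slack at least }\eps_0/4\}.
\]
The set $\mathcal O$ has bounded diameter and contains all completions for which $x$ is good. By Lemma \ref{lem:surgery}, $\mathcal O'=\mathcal O\cap\{g_e\le\eps_0/50\}$ has volume at least $c$. The Poincar\'e inequality gives $\int_{\mathcal O}f^2\lesssim\int_{\mathcal O}|Df|^2+\int_{\mathcal O'}f^2$. On $\mathcal O'$, the site $y=x+e_i$ is roomy, $z(y)=x$ and $\ell_y\lesssim1$. So \eqref{eq:blocker} applies to the last term.

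\textbf{Step 3.} Suppose that $h\in\G$ and $k=\varrho_x\le\log^2n$. By Lemma \ref{lem:posterior}, with conditional probability at least $1/3$, every $y\in B(x,k)$ is roomy and has $\ell_y\le2k+1$. Assume that this is so. Call an edge \emph{controlled} if its tail is good or if it has the form $(z(y),y)$. We claim that $x$ and $x+e_i$ are joined by controlled edges inside $B(x,k)$.

Iterating the map $z(\cdot)$ joins each of the two sites to the boundary of the ball. If they are not joined to each other, their controlled components are separated by a minimal edge cut consisting of uncontrolled edges. This cut contains $(x,x+e_i)$. It also contains an edge of the boundary, because the boundary is connected. A minimal cut in a box is connected through unit squares \cite{T13}. So the tails of its edges contain a chain of bad sites from $x$ to the boundary, contrary to the definition of $\varrho_x$.

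Hence $|\nabla u(x)|^2$ is at most $Ck^{d+2}$ times the sum, over $B(x,k)$, of the summands in \eqref{eq:blocker} and \eqref{eq:goodedge}. Take the conditional expectation given $h$, divide by $\Gamma_x=k^{10d}$, and sum over $x$. The excluded values of $h$ contribute a negligible amount. The last assertion of the lemma follows from H\"older's inequality.
\end{proof}

Index the nontrivial characters of $V$ by $k\in[-\pi,\pi]^d$, and let $\hat h_k$ be the unitary Fourier coefficients of $h$. The eigenvalues of $\Delta$ are $\lambda_k\asymp|k|^2$. By Mahler's criterion, the lattices $L^{-1}\Lambda$ and their duals stay in a compact set. Therefore
\begin{equation}\label{eq:sums}
\sum_k\lambda_k^{-2}\asymp s_n^2,\qquad\sum_k\lambda_k^{-1}\lesssim\begin{cases}n\log n,&d=2,\\ n,&d\ge3.\end{cases}
\end{equation}

\begin{coro}\label{cor:moments}
Up to negligible errors, the following bounds hold for deterministic $a\in\R^V$, tame $\varphi$, and convolution operators $M$ with symbol $M_k$ that annihilate constants.
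\begin{enumerate}
\item[(a)] $\|\sum_xa_x(\varphi_x-\E\varphi)\|_5\lesssim|a|\,N(\varphi)$.
\item[(b)] If $\sum_xa_x=0$, then $\|\ip ah\|_p^2\lesssim\ip a{\Delta^{-1}a}$ for all $p$.
\item[(c)] $\|\ip h{Mh}-\E\ip h{Mh}\|_p^2\lesssim\sum_k|M_k|^2\lambda_k^{-2}$ for all $p$.
\item[(d)] $v_k:=\E|\hat h_k|^2\lesssim\lambda_k^{-1}$, and $v_k\gtrsim\lambda_k^{-1}$ for $|k|\le c$.
\end{enumerate}
\end{coro}

\begin{proof}
Let $F$ be tame and centered, with $DF=\nabla^*\theta$. Lemmas \ref{lem:rep}(b) and \ref{lem:hardy} give $\Var F\lesssim\E\sum_x\Gamma_x|\theta(x)|^2+\negl$. Applying this to $|F|^{p/2}$ and iterating, we obtain
\[
\|F\|_p^2\lesssim\Bigl\|\sum_x\Gamma_x|\theta(x)|^2\Bigr\|_{p/2}+\negl\lesssim\sum_e\|\theta_e\|_{2p}^2+\negl .
\]
Young's convolution inequality now gives (a). For (b), take $\theta=\nabla\Delta^{-1}a$. For (c), take $\theta=\nabla\Delta^{-1}(M+M^T)h$ and use (b).

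The upper bound in (d) is a case of (b). For the lower bound, let $\phi$ be a real wave of frequency $k$ with $|\phi|=1$. Then $\E\ip\phi{K\phi}=1-O(|k|)$. By \eqref{eq:DK} and Lemma \ref{lem:posterior}(b), $Q(K\phi)\lesssim|k|^2$. Apply Lemma \ref{lem:rep}(a) with $F=\ip\phi h$ and $v=K\phi$.
\end{proof}

We also need to pass between functions of $w$ and functions of $h$. For a local function $\varphi$, put
\[
\varphi^\sharp(h)=\frac1\delta\int_0^\delta\E_{\pi_{h+\theta\one}}\varphi(\lfloor\omega\rfloor)\,d\theta,\qquad
\varphi^\flat(h)=\frac1\delta\int_0^\delta\E\,\varphi(\lfloor h+\theta\one+\sigma Z\rfloor)\,d\theta .
\]
The function $\varphi^\flat$ is smooth and depends on the same heights as $\varphi$. Summation by parts shows that, up to a factor $1+\negl$, each derivative $\partial_y\varphi^\flat(h)$ is a Gaussian average of difference quotients of $\varphi$ at distance of order $\sigma$ from $h$.

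\begin{lem}\label{lem:transfer}
Let $\varphi$ be a Lipschitz local function, or a product of two such functions. Then $\E[\varphi^\sharp G]=\E[\varphi(w)G(h)]+\negl$ for tame $G$. Moreover, $N(\varphi^\sharp-\varphi^\flat)\to0$, and $N(\varphi^\sharp)$ is bounded. If $\varphi$ has bounded second derivatives, then also $N(\varphi^\sharp-\varphi)\to0$.
\end{lem}

\begin{proof}
The first claim holds because, on $\G$, adding $\theta\one$ to $h$ changes its density by a factor $1+\negl$.

For the second, use $\partial_y\E_{\pi_h}\varphi=\sigma^{-2}\Cov_{\pi_h}(\varphi,\omega_y)$, and replace $\pi_h$ by $\pi'_h$. Let $B$ be the ball on which $\varphi$ depends. If no edge touching $B$ has slack below $\gamma$, then $D\varphi^\sharp=D\varphi^\flat+\negl$. The opposite event has probability $O(\gamma)$. On that event, up to negligible errors, both gradients are supported on the tight clusters that meet $B$, and they are bounded by $\sigma^{-2}\gamma^2\,\mathrm{polylog}$. Thus $N(\varphi^\sharp-\varphi^\flat)\le\gamma^{1/10}\mathrm{polylog}$, which tends to zero if $C'_d$ is large. The remaining claims follow from the description of $D\varphi^\flat$.
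\end{proof}

\subsection{A decomposition of local functions}

A sequence of fields $\psi$ is \emph{slow} if each $\psi_x$ is an affine function of $h$, possibly constant, and
\[
\max_x\|\psi_x\|_8\le1,\qquad\max_x\bigl(\|\nabla\psi(x)\|_8+|D\psi_x|\bigr)\to0 .
\]
Given a slow $\psi$, define
\[
[\varphi,v]=\frac1n\sum_x\E\bigl[\psi_x\ip{D\varphi_x}v\bigr].
\]
By H\"older's inequality,
\begin{equation}\label{eq:crude}
|[\varphi,v]|\lesssim N(\varphi)\nn{\nabla v}_{3/2}.
\end{equation}

\begin{prop}\label{prop:decomp}
Let $b$ be quasi-local and $\eps>0$. Then
\[
b=\mathrm{const}+\beta\cdot\nabla h(0)+Y^\sharp+\mathsf r,
\]
where $\beta\in\R^d$, $\E\mathsf r=0$, $|\beta|+N(\mathsf r)\lesssim_\eps1$, and the following hold.
\begin{enumerate}
\item $Y$ is a sum of $O_\eps(1)$ bounded Lipschitz local functions. Each summand has conditional mean zero given $w$ outside some ball of radius $O_\eps(1)$.
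\item For every slow $\psi$, $\ \limsup_n\sup_{u\in\mathcal U}|[\mathsf r,u]|\le\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:crude}, we may assume that $b$ is local, of radius $r_0$, with bounded derivatives of orders $0,1,2$. Fix $u\in\mathcal U$ and put $\en_x=|\nabla u(x)|^2/\Gamma_x$, so that $\nn\en_1\lesssim1$.

Let $k$ be a large constant depending on $d$, and let $J$ and $R_0$ be large integers. For $1\le j\le J$, put
\[
R=R_{j-1},\qquad S=R^k,\qquad R'=R_j=S^k,\qquad\Theta=(R')^k .
\]
All these scales are fixed as $n\to\infty$. Implied constants do not depend on $J$ or $R_0$, but $o(1)$ terms may. Let $\mathsf T$ denote truncation at $\pm\Theta$.

Let $\mathcal R_x$ be the event that $\varrho\le R$ on $B(x,5R')$ and that $A_R\Gamma^d$, $A_{4S}\Gamma^d$ and $A_{R'}\Gamma^d$ are at most $C_*$ on $B(x,2R')$. By Lemma \ref{lem:radius}, its complement has probability $O_a(R^{-a})$ for every $a$. So a quantity whose $L^{5/4}$ norm is polynomial in $R$ contributes $O(R^{-2})$ on that complement.

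\textbf{Step 1. Construction.} Let $\bar b$ be the average of $b_x$ over $B(0,S)$, and put
\[
H_0=\E[\bar b(w)\mid w\text{ off }B(0,S)],\qquad Y^j=\bar b-H_0 .
\]
Then $H_0$ depends only on the heights in the shell $\Sigma=B(0,S+r_0+1)\setminus B(0,S)$.

Suppose two boundary conditions differ by a function with values in $[a,a']$. Run the heat-bath chains in the ball with the same randomness, starting from the maximal extensions. The difference of the two chains stays in $[a,a']$. Hence $H_0$ is $O(1)$-Lipschitz for the oscillation seminorm on $\Sigma$. Extend it to a bounded function on $\R^\Sigma$ with the same Lipschitz constant, and put $H=H_0^\flat-\E b$.

The function $H$ depends only on $h|_\Sigma$, and it is bounded together with its partial derivatives. By Corollary \ref{cor:moments}(a) and Jensen's inequality,
\begin{equation}\label{eq:H}
\|H\|_4\lesssim S^{-d/2},\qquad|[H,v]|\lesssim S^d\nn v_{5/4},
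\end{equation}
where the second bound holds for every field $v$. Slowness of $\psi$ gives $[b-\bar b,u]=o(1)$. By Lemma \ref{lem:transfer},
\[
[b-(Y^j)^\sharp,u]=[H,u]+o(1).
\]
We estimate $[H,u]$ by splitting $u$ according to scale:
\begin{equation}\label{eq:split}
u=(u-KA_Ru)+K(A_R-A_{R'})u+KA_{R'}u .
\end{equation}

\textbf{Step 2. Localization.} Let $\phi:V\to[0,1]$ be supported in $B(0,3S)$ and equal to one within distance $R$ of $\Sigma$. Let $\eta^x=K\phi(\cdot-x)$. Since $K$ is doubly stochastic,
\begin{equation}\label{eq:eta}
\sum_x\eta^x_y=\sum_y\eta_y^x=\|\phi\|_{\ell^1}.
\end{equation}
Let $v^x$ be fields bounded by $2\Theta$. On $\mathcal R_x$ we have $\eta^x=1$ on $x+\Sigma$, so $\ip{DH_x}{v^x}=\ip{DH_x}{\eta^xv^x}$. Apply Lemma \ref{lem:rep}(a) to $F=\psi_xH_x$. The term containing $D\psi_x$ is $o(1)$. Using \eqref{eq:H} and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:loc}
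\Bigl|\frac1n\sum_x\E\bigl[\psi_x\ip{DH_x}{v^x}\bigr]\Bigr|\lesssim\Bigl(\frac1{nS^d}\sum_xQ(\eta^xv^x)\Bigr)^{1/2}+R^{-1}+o(1).
\end{equation}

\textbf{Step 3. Small scales.} Let $z=A_Ru$, and put
\[
X_x=\max_{y\in\C(x)}|u_x-z_y|,\qquad v_x=\sum_yK(x,y)\,\mathsf T(u_x-z_y).
\]
By Lemma \ref{lem:hardy}, $\nn X_{3/2}\lesssim R$. Therefore $\nn{u-Kz-v}_{5/4}\lesssim R^{6/5}\Theta^{-1/5}$. By \eqref{eq:H}, we may replace $u-Kz$ by $v$ at a cost $O(R^{-1})$.

We have $|v_x-v_y|\le|u_x-u_y|$ within tight clusters, and
\[
|Dv_x|^2\lesssim|Du_x|^2+(K|Dz|^2)_x+\Gamma_x\min\{X_x,\Theta\}^2 .
\]
On $\mathcal R_x$ we have $\Gamma_xX_x^2\le R^{O(1)}\sum_{y\in B(x,3R)}\en_y$, with an exponent depending only on $d$.

Use \eqref{eq:loc} with $v^x=v$, and with $\phi$ the indicator of the $R$-neighborhood of $\Sigma$. Then $\|\phi\|_{\ell^1}\lesssim S^{d-1}R$, and \eqref{eq:DK} gives $\sum_x|D\eta^x_y|^2\lesssim\Gamma_y\|\phi\|_{\ell^1}$. By \eqref{eq:eta} and Lemma \ref{lem:posterior}(b),
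\[
\frac1n\sum_xQ(\eta^xv)\lesssim S^{d-1}R^{O(1)}.
\]
For large $k$ this yields
\begin{equation}\label{eq:high}
[H,u-KA_Ru]=O(R^{-1})+o(1).
\end{equation}

\textbf{Step 4. Intermediate scales.} Let $P_j=A_R-A_{R'}$ and $z=\mathsf T(P_ju)$. Since $\nn{P_ju}_{3/2}\lesssim R'$, we may replace $KP_ju$ by $Kz$ at a cost $O(R^{-1})$, as in Step 3. Put
\[
\mathcal D_j=\nn{DP_ju}_2^2+\nn{\Gamma|\nabla z|^2}_1 .
\]
Use \eqref{eq:loc} with $v^x=Kz-(A_{4S}z)(x)$. Subtracting a common value from all coordinates does not change $\ip{DH_x}{\cdot}$. Take $\phi=1$ on $B(0,2S)$, with $|\nabla\phi|\lesssim1/S$.

The fields $\eta^xv^x$ are constant on tight clusters, so the part of $Q$ involving $c_{xy}$ is negligible. By \eqref{eq:DK} and \eqref{eq:eta}, the terms $(\eta^x_y)^2|Dv^x_y|^2$ contribute $O(\mathcal D_j)$ to $(nS^d)^{-1}\sum_xQ(\eta^xv^x)$. For the remaining terms, on $\mathcal R_x$ we have
\[
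\sum_y|D\eta^x_y|^2(v_y^x)^2\lesssim S^{-2}\sum_{y\in B(x,4S)}\Gamma_y\bigl(z_y-(A_{4S}z)(x)\bigr)^2\lesssim\sum_{y\in B(x,4S)}|\nabla z(y)|^2 .
\]
The last step uses H\"older's inequality, the bound on $A_{4S}\Gamma^d$, and the Sobolev--Poincar\'e inequality with exponent $2d/(d-1)$. Hence
\begin{equation}\label{eq:band}
|[H,KP_ju]|\lesssim\mathcal D_j^{1/2}+R^{-1}+o(1).
\end{equation}

We claim that $\mathcal D_j$ is small on average over $j$. The symbol of $A_R$ at frequency $\xi$ is both $1+O(R|\xi|)$ and $O(1/(R|\xi|))$. By Plancherel's theorem,
\begin{equation}\label{eq:LP}
\sum_j\nn{P_jf}_2^2\lesssim\nn f_2^2
\end{equation}
for every vector-valued family $f$. With $f=Du$, this bounds the sum of the first terms of the $\mathcal D_j$.

For the second terms, let $t=J^{1/4}$ and write $\nabla u=f'+f''$, where $f'=\one_{\Gamma\le t^2}\nabla u$. Then $\nn{f'}_2^2\lesssim t^2$. On $\mathcal R_x$, for $A\in\{A_R,A_{R'}\}$, the Cauchy--Schwarz inequality gives
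\[
|Af''|^2\le t^{-2}A(\Gamma^2)\,A\en\lesssim t^{-2}A\en,\qquad|A\nabla u|^2\le A\Gamma\cdot A\en\lesssim A\en
\]
at the site $x$. Treating the cases $\Gamma_x\le t$ and $\Gamma_x>t$ separately, we find that on $\mathcal R_x$,
\[
\Gamma_x|\nabla z(x)|^2\lesssim t|P_jf'(x)|^2+t^{-1}\Gamma_x^2\,(A_R\en+A_{R'}\en)(x).
\]
Moreover, $\sum_x\one_{\mathcal R_x}\Gamma_x^2(A\en)(x)=\sum_y\en_y\,A(\one_{\mathcal R}\Gamma^2)(y)\lesssim\sum_y\en_y$. Off $\mathcal R_x$ we use $|\nabla z|\lesssim\Theta$. Together with \eqref{eq:LP}, this gives
\begin{equation}\label{eq:avg}
\frac1J\sum_j\mathcal D_j\lesssim\frac{t^3}J+\frac1t+\frac1{R_0}\lesssim J^{-1/4}+R_0^{-1}.
\end{equation}

\textbf{Step 5. Large scales.} Let $z=A_{R'}u$. Then
\[
\nn{\nabla^2z}_{3/2}+\nn{D\nabla z}_2\lesssim1/R',\qquad\nn{\nabla z}_{3/2}+\nn{\nabla Kz}_{3/2}\lesssim1 .
\]
Let $l^x:V\to\R^d$ be supported in $B(x,3S)$, with $l^x(y)=y-x$ on $B(x,2S)$ and $|\nabla l^x|\lesssim1$. Choose these functions to be translates of each other. On $\mathcal R_x$, the clusters meeting $x+\Sigma$ lie in $B(x,2S)$. Taylor's formula therefore gives
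\[
[H,Kz]=\frac1n\sum_x\E\bigl[\psi_x\nabla z(x)\cdot\ip{DH_x}{Kl^x}\bigr]+O(R^{-1}).
\]
Integrate by parts as in Lemma \ref{lem:stress}. The terms in which the derivative falls on $\psi_x\nabla z(x)$ contribute $O(S^{O(1)}/R')+o(1)$. So, with $\mathsf m=-H\dv(Kl^0)$,
\[
[H,Kz]=\frac1n\sum_x\E[\psi_x\nabla z(x)\cdot\mathsf m_x]+O(R^{-1})+o(1).
\]
Move $A_{R'}$ from $\nabla u$ to $\psi\mathsf m$. By slowness, the main term becomes
\[
\frac1n\sum_x\E[\psi_x\nabla u(x)\cdot(A_{R'}\mathsf m)(x)]+o(1).
\]
We have $N(\mathsf m)\le S^{O(1)}$. Corollary \ref{cor:moments}(a) gives $\|A_{R'}\mathsf m-\E\mathsf m\|_5\lesssim R^{-1}$. With $\beta_j=\E\mathsf m$, which depends on neither $\psi$ nor $u$, we conclude that
\begin{equation}\label{eq:low}
[H,KA_{R'}u]=[\beta_j\cdot\nabla h(0),u]+O(R^{-1})+o(1).
\end{equation}

Finally, let $Y$ and $\beta$ be the averages of $Y^j$ and $\beta_j$ over $j$. Equations \eqref{eq:split}, \eqref{eq:high}, \eqref{eq:band}, \eqref{eq:avg} and \eqref{eq:low} give
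\[
|[\mathsf r,u]|\lesssim J^{-1/8}+R_0^{-1/2}+o(1),
\]
uniformly in $u\in\mathcal U$. Choose $J$ and $R_0$ large. The bound on $N(\mathsf r)$ follows from Lemma \ref{lem:transfer}.
\end{proof}

We record two consequences. If $\psi$ is slow and deterministic, Lemma \ref{lem:rep}(b) gives
\begin{equation}\label{eq:rsmall}
\Bigl\|\sum_x\psi_x\mathsf r_x\Bigr\|_2\lesssim(\eps+o(1))\sqrt n .
\end{equation}
Next, let $Y^j$ be a summand of $Y$, with associated ball $B$. Resample $w$ in $x+B$ from its conditional law, keep $h-w$ fixed, and mark the new values by primes. Since $\E[Y^j_x(w)G(h')]=0$, Lemma \ref{lem:transfer} gives, for tame $G$,
\begin{equation}\label{eq:resample}
\E[(Y^j_x)^\sharp G]=\E\bigl[Y^j_x(w)\,(G(h)-G(h'))\bigr]+\negl .
\end{equation}
The differences $w_y-w'_y$ have moments $O_\eps(1)$. The coupling in Step 1 also shows that the conditional mean of any Lipschitz local function, given $w$ off $B$, is again Lipschitz and local.

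\subsection{Proof of Theorem \ref{thm:general}}

Let $\Phi$ be a smooth function with bounded first and second derivatives. We use Stein's method in the following form. Suppose that $X=X_n$ is centered and bounded in $L^4$. Suppose also that for every $\eps>0$ there are constants $c_n=c_n(\eps)$ such that, for all $\Phi$,
\begin{equation}\label{eq:stein}
\E[X\Phi(X)]=c_n\E\Phi'(X)+O(\eps)+o(1).
\end{equation}
Taking $\Phi(t)=t$ gives $c_n=\Var X+O(\eps)+o(1)$. Taking sines and cosines and letting $\eps\to0$ then shows that every subsequential limit of $X$ is a centered Gaussian.

\textbf{Step 1. Reduction to $h$.} The noise $h-w$ has independent, identically distributed coordinates and is independent of $w$. We have
\[
q(h)-q(w)=2\ip{w-\bar w}{h-w}+q(h-w).
\]
By Corollary \ref{cor:moments}(b) and \eqref{eq:sums}, the centered right side has $L^p$ norm $O(\sigma\sqrt{n\log n})=o(s_n)$. So it suffices to treat $q(h)$. By Corollary \ref{cor:moments}(c), $(q(h)-\E q(h))/s_n$ is bounded in every $L^p$. It remains to identify the limits and to bound the variance from below. In what follows, $h$ is normalized to have mean zero.

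\textbf{Step 2. The case $d\ge5$.} Choose a set of at least $n/(2d+1)$ pairwise nonadjacent sites, and condition on $w$ elsewhere. The remaining heights are independent. In each of them, $q(w)$ is a quadratic polynomial with leading coefficient $1-1/n$. By \eqref{eq:single}, $\ell_x\ge c$ with probability at least $1/2$. The first-order terms of the Hoeffding decomposition therefore give $\Var q(w)\gtrsim n$.

By Corollary \ref{cor:moments}(c),
\[
\Var\Bigl(q(h)-\sum_x(h-A_Rh)_x^2\Bigr)\lesssim\sum_k\lambda_k^{-2}\min\{1,(R|k|)^{-2}\}.
\]
Since $d\ge5$, this is at most $n$ times a quantity that tends to zero as $R\to\infty$. So it suffices to treat $\sum_x(h-A_Rh)_x^2$ for fixed $R$. The summand is quasi-local, because the slacks have bounded moments. By Corollary \ref{cor:moments}(a), it then suffices to prove \eqref{eq:stein} for
\[
X=n^{-1/2}\sum_x(b_x-\E b),
\]
where $b$ is local with bounded derivatives of orders $0,1,2$.

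Apply Proposition \ref{prop:decomp}. The gradient term sums to zero over the torus. By \eqref{eq:rsmall} with $\psi=1$, the remainder contributes $O(\eps)+o(1)$ to $\E[X\Phi(X)]$. By \eqref{eq:resample} and Taylor's formula, each summand $Y^j$ contributes
\[
\frac1n\sum_x\E[\xi_x(w)\Phi'(X)]+o(1),\qquad\text{where}\quad\xi=Y^j\sum_y\bigl(b_y-\E[b_y\mid w\text{ off }B]\bigr).
\]
The function $\xi$ is a product of two Lipschitz local functions. By Lemma \ref{lem:transfer} and Corollary \ref{cor:moments}(a), this contribution equals $\E\xi\cdot\E\Phi'(X)+o(1)$. This proves \eqref{eq:stein}.

\textbf{Step 3. Low Fourier modes.} Apply Proposition \ref{prop:decomp} to the coordinates of $\tau$:
\begin{equation}\label{eq:tau}
\tau=\mathrm{const}-\mathsf A\nabla h(0)+Y^\sharp+\mathsf r,
\end{equation}
where $\mathsf A$ is a $d\times d$ matrix depending on $n$ and $\eps$. Let $\phi$ and $a$ be real combinations of a bounded number of characters whose frequencies are of the same order $\rho_n\to0$. Assume that $|\nabla\phi|\lesssim1$ and $|a|\lesssim\rho_n$ in $\ell^2$ norm. Put $X=\ip ah$, which is bounded in every $L^p$.

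Use \eqref{eq:IBP} with $G=\Phi(X)$. There are three terms to estimate.
\begin{itemize}
\item We have $\ip a{K\phi}=\ip a\phi+O(\rho_n)$ in $L^2$.
\item The family $c\sqrt n\,\nabla\phi$ is slow, so $\mathsf r$ contributes $O(\eps)+o(1)$ by \eqref{eq:rsmall}.
\item By \eqref{eq:resample}, $Y^\sharp$ contributes $O_\eps(|\nabla\phi|\,|a|)=o(1)$.
\end{itemize}
Hence
\begin{equation}\label{eq:gauss}
\E[\Phi(X)\ip{\nabla\phi}{\mathsf A\nabla h}]=\ip a\phi\,\E\Phi'(X)+O(\eps)+o(1).
\end{equation}

The operator $\nabla^*\mathsf A\nabla$ has symbol $k\cdot\mathsf Ak+O_\eps(|k|^3)$. Take $\phi$ and $a$ to be multiples of the same cosine wave with $\ip a\phi=1$, and take $\Phi(t)=t$. Then \eqref{eq:gauss} becomes
\begin{equation}\label{eq:vk}
v_k\;k\cdot\mathsf Ak=1+O(\eps)+o(1)
\end{equation}
along every sequence $k\to0$. The directions of frequencies with $|k|\le L^{-1/2}$ become dense. So, by Corollary \ref{cor:moments}(d), for small $\eps$ and large $n$ the symmetric part of $\mathsf A$ has eigenvalues in an interval $[c,C]$ that does not depend on $\eps$.

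Let $\M$ be the inverse of the transpose of $\nabla^*\mathsf A\nabla$ on functions of mean zero. Then
\begin{equation}\label{eq:M}
\ip{\nabla\M a}{\mathsf A\nabla h}=\ip ah,\qquad|\M_k|\lesssim\lambda_k^{-1},\qquad\operatorname{Re}\M_k\ge0 .
\end{equation}
Moreover, $\operatorname{Re}\M_k\gtrsim\lambda_k^{-1}$ when $|k|$ is small in terms of $\eps$. Taking $\phi=\M a$ in \eqref{eq:gauss} proves \eqref{eq:stein} for $X=\ip ah$.

\textbf{Step 4. The case $d\le3$.} Pass to a subsequence along which the lattice of rescaled frequencies $Lk$ converges to a lattice $\mathcal L_0$. By a diagonal argument, we may also assume that the symmetric part of $\mathsf A$ converges for each $\eps=1/j$. Let $\mathsf A_\infty$ be a limit point of these limits as $j\to\infty$.

By Step 3, the variables $\hat h_k/L$ with $Lk\to\xi\in\mathcal L_0\setminus\{0\}$ converge jointly to complex Gaussians. By translation invariance, the limits are circularly symmetric and are independent for $\xi\ne\pm\xi'$. By \eqref{eq:vk}, their variances are $1/(\xi\cdot\mathsf A_\infty\xi)$.

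By Corollary \ref{cor:moments}(c), the frequencies with $L|k|>R$ contribute to $q(h)/L^2$ a term of variance $O(R^{d-4})$. Hence $(q(h)-\E q(h))/L^2$ converges to $2W_{\mathcal L}$, where $\mathcal L=\mathsf A_\infty^{1/2}\mathcal L_0$. Every subsequential limit has positive variance, so $\Var q(h)\gtrsim L^4$.

\textbf{Step 5. The case $d=4$.} Let $X=(q(h)-\E q(h))/s_n$. In proving \eqref{eq:stein} we may assume that $\E\Phi(X)=0$. Put
\[
v=K\M h,\qquad\Psi=\nabla\M h .
\]
By Corollary \ref{cor:moments}(b), \eqref{eq:sums} and \eqref{eq:M}, we have $\|\Psi_x\|_p\lesssim\sqrt{\log n}$ and $\|\nabla\Psi(x)\|_p+|D\Psi_x|\lesssim1$, and the entries of $\M$ are bounded. These bounds do not depend on $\eps$. In particular, $c\Psi/\sqrt{\log n}$ is slow.

Lemma \ref{lem:stress} gives $\dv v=\tr(K\M)+\ip\Psi\tau$. Integrate by parts and use \eqref{eq:tau} and \eqref{eq:M}:
\begin{equation}\label{eq:d4}
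s_n\E[X\Phi(X)]=\frac2{s_n}\E[\Phi'(X)\ip vh]+\E\bigl[\Phi(X)\bigl(\tr(K\M)+\ip\Psi{Y^\sharp}+\ip\Psi{\mathsf r}\bigr)\bigr]+\negl .
\end{equation}
We treat the four terms on the right in turn.

\emph{The main term.} We have $\ip vh=\ip{\M h}h+O(n\sqrt{\log n})$ in $L^1$. By Corollary \ref{cor:moments}(c),
\[
\sd\ip{\M h}h\lesssim\Bigl(\sum_k\lambda_k^{-4}\Bigr)^{1/2}\lesssim n=o(s_n^2).
\]
Also $\E\ip{\M h}h=\sum_kv_k\operatorname{Re}\M_k\asymp n\log n$. So the main term equals $s_n(c_n\E\Phi'(X)+o(1))$, where $c_n\asymp1$ with constants independent of $\eps$.

\emph{The trace.} It is the sum of the translates of $\sum_yK(0,y)\M(y,0)$. This function has bounded $N(\cdot)$, so the trace has standard deviation $O(\sqrt n)=o(s_n)$.

\emph{The conditionally centered term.} Apply \eqref{eq:resample} with $G=\Psi_x\Phi(X)$, and write
\[
G(h)-G(h')=(\Psi_x-\Psi'_x)\Phi(X)+\Psi'_x(\Phi(X)-\Phi(X')).
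\]
Heights have bounded moments when $d=4$, so $\|X-X'\|_2\lesssim_\eps1/s_n$. After summing over $x$, the second part contributes $O_\eps(n\sqrt{\log n}/s_n)=O_\eps(\sqrt n)$.

The first part contributes $\sum_x\E[\xi_x(w)\Phi(X)]$. Here $\xi$ is the product of $Y^j$ with a linear combination, with bounded coefficients, of the functions $w_y-\E[w_y\mid w\text{ off }B]$ for $y\in B$. Since $\E\Phi(X)=0$, Lemma \ref{lem:transfer} and Corollary \ref{cor:moments}(a) bound this by $O_\eps(\sqrt n)$ as well.

\emph{The remainder.} We show that $\sd\ip\Psi{\mathsf r}\lesssim(\eps+o(1))s_n$. For $u\in\mathcal U$,
\[
\E\ip{D\ip\Psi{\mathsf r}}u=\sum_x\E\bigl[\Psi_x\cdot\ip{D\mathsf r_x}u\bigr]+\sqrt{\log n}\;\E\ip{\nabla u}\zeta,\qquad\zeta=\frac{\M^T\mathsf r}{\sqrt{\log n}} .
\]
By Proposition \ref{prop:decomp}, the first term is $O((\eps+o(1))n\sqrt{\log n})$. By Lemma \ref{lem:hardy}, $\E\ip{\nabla u}\zeta\lesssim n(\E\Gamma_0|\zeta_0|^2)^{1/2}$.

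Corollary \ref{cor:moments}(a) gives $\|\zeta_0\|_4\lesssim_\eps1$ and $\|\nabla\zeta(0)\|_4\to0$. By translation invariance, for each fixed $R$,
\[
\E\,\Gamma_0|\zeta_0|^2=\E\,(A_R\Gamma)(0)|\zeta_0|^2+o(1)\lesssim\E|\zeta_0|^2+O_\eps(R^{-1})+o(1),
\]
where the last step uses Lemma \ref{lem:radius}.

By \eqref{eq:rsmall}, $\E|\hat{\mathsf r}_k|^2\lesssim\eps^2+o(1)$ uniformly for $|k|\le1/\log n$. For all other $k$ it is $O_\eps(1)$, and the sum of $|\M_k|^2$ over those $k$ is $O(n\log\log n)$. Hence
\[
\E|\zeta_0|^2=\frac1{n\log n}\sum_k|\M_k|^2\,\E|\hat{\mathsf r}_k|^2\lesssim\eps^2+o(1).
\]
Letting $R\to\infty$ and applying Lemma \ref{lem:rep}(b) gives the required bound.

Dividing \eqref{eq:d4} by $s_n$ now yields \eqref{eq:stein} with $c_n\asymp1$. So $\Var X\asymp1$, and $\widehat X$ converges to $\mathcal N(0,1)$. This proves Theorem \ref{thm:general}.\qed

\subsection{Proofs of Theorem \ref{thm:cores} and Corollary \ref{cor:typical}}\label{sec:last}

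\begin{proof}[Proof of Theorem \ref{thm:cores}]
Take $C_m=C'_{m-1}$. For a $\kappa$-regular tuple, the data in Lemma \ref{lem:abacus} satisfy the assumptions of Theorem \ref{thm:general}. Hence $\widehat S$ has the law of $\widehat{q(w)}$, and $\Var S\asymp T^4s^{-2}s_n^2$ with $n=s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:typical}]
By Theorem \ref{thm:cores} and a subsequence argument, it suffices to show that the tuple fails to be $\kappa$-regular with probability $O(1/\kappa)+o(1)$, where now the implied constant depends only on $d$. This is clear for the conditions $t_i\ge T/\kappa$.

Up to $o(1)$ in total variation, $t=(t_1,\dots,t_d)$ is uniform among the primitive vectors modulo $s$. Suppose that some nonzero $v$ with $|v|<s^{1/d}/\kappa$ has $v\cdot t\equiv0\pmod s$. Then there are a divisor $k$ of $s$ and a primitive vector $v'\in\Z^d$ such that $|v'|<s^{1/d}/(\kappa k)$ and $s/k$ divides $v'\cdot t$. For given $k$ there are $O(s/(\kappa k)^d)$ such vectors $v'$. For each of them, the divisibility has probability
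\[
\frac ks\prod_{p\mid s/k}\frac{1-p^{1-d}}{1-p^{-d}} .
\]
For $d\ge3$, the union bound is therefore $O(\kappa^{-d}\sum_kk^{1-d})=O(\kappa^{-d})$. For $d=2$, it is $O(\kappa^{-2})$ times
\[
\sum_{k\mid s}\frac1k\prod_{p\mid s/k}\Bigl(1+\frac1p\Bigr)^{-1}=\prod_{p^a\parallel s}\Bigl(\frac{1-p^{-a}}{1-p^{-2}}+p^{-a}\Bigr)\le\zeta(2).\qedhere
\]
\end{proof}

\end{document}
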